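# Two-Body Decay of Trapped Bosonic Molecules without Thermal Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decay law of a harmonically trapped gas of bosonic molecules with two-body loss, without the continuous thermalization assumed in the analysis of ²³Na³⁹K experiments. When elastic scattering is negligible, as in the low-temperature limit, the accepted $t^{-8/11}$ law is replaced by $(\ln t)^{3/2}/t$. For axially symmetric traps we obtain the exact prefactor and prove that the cloud becomes flat-topped. With elastic collisions included, we bound the half-life from both sides, which limits the error that the thermal assumption introduces into a loss coefficient. We also bound the molecule-atom loss rate without fitting the molecule-molecule loss.

---

Collisional loss limits the lifetime of ultracold polar molecules, and it is also a main probe of their short-range dynamics [1]. Voges *et al.* [2] produced the first gas of bosonic ²³Na³⁹K ground-state molecules. They measured a molecule-molecule loss coefficient $k=4.49(1.18)\times10^{-10}\,\mathrm{cm^3s^{-1}}$ and found the loss with ³⁹K atoms to be far below the universal limit.

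Turning a decay curve into such coefficients requires a model of the cloud, because loss depletes the center first. The standard model keeps the gas thermal while it heats up [3,4]. For $\dot N=-k\int n^2d^3x$ it gives

$$\frac{N}{N_0}=\left(1+\tfrac{11}{8}\tau\right)^{-8/11},\qquad \frac{T}{T_0}=\left(1+\tfrac{11}{8}\tau\right)^{2/11}.\tag{1}$$

Here $\tau=k\bar n_0t$, and $\bar n_0=N_0/[(4\pi)^{3/2}\sigma_x\sigma_y\sigma_z]$ is the mean density of the initial cloud with widths $\sigma_i$. This solution was used in Ref. [2] and generalized in Ref. [5]. Thermal rate equations remain in use today [6].

Unshielded molecules, however, are lost faster than they thermalize. For universal loss the real and imaginary parts of the scattering length have equal magnitude [7]. The ratio of elastic to inelastic rates is then $\varepsilon=km^2\bar v/(16\pi\hbar^2)$, where $\bar v$ is the mean relative speed. This gives $\varepsilon\approx0.12$ for ²³Na³⁹K at 300 nK, and $\varepsilon$ vanishes as $\sqrt{T_0}$.

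Kinetic theory has addressed related situations. Zhu *et al.* simulated reactive fermions in two dimensions [8]. Gao and Yan, in the closest earlier work, treated trapped *p*-wave fermions numerically with a distribution that depends only on energy [9]. One-dimensional trapped gases and the kinetic equation for bosons were studied in Refs. [10,11]. Recent decay laws that include loss-induced elastic scattering concern homogeneous gases [12,13]. To our knowledge, neither the decay law of the trapped collisionless *s*-wave gas nor an error bound for Eq. (1) has been available.

In this letter, we derive this decay law and bound the error of Eq. (1) at the half-life. All results are analytic and are proved in the supplemental material.

We consider a nondegenerate, initially thermal gas in a harmonic trap, with an energy-independent $k$. When collisions are slow compared with the trap motion, the phase-space distribution obeys

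$$\partial_tf=-k\,f\,P[n]+C[f].\tag{2}$$

Here $P$ is the time average along a trap orbit, and $C$ is the orbit-averaged elastic collision term. We keep all constants of motion and make no ansatz for $f$. The ²³Na³⁹K trap has frequencies $2\pi\times(195.6,195.6,33.1)$ Hz and holds about 4000 molecules [5]. Thus $k\bar n_0\approx50\,\mathrm{s^{-1}}$, compared with $\omega_z\approx210\,\mathrm{s^{-1}}$.

First, we take the collisionless limit $C=0$ and define $s=\ln[1+(4\pi)^{3/2}\tau]$. Our main result is that, for $\omega_x=\omega_y$ and any $\omega_z$,

$$\boxed{\ \frac{N}{N_0}=\frac{s^{3/2}}{6\sqrt\pi\,\tau}\left[1+O\!\left(\Big(\frac{\ln s}{s}\Big)^{1/3}\right)\right]\ }\tag{3}$$

as $\tau\to\infty$. Equation (1) therefore overestimates the surviving number by a factor that grows without bound.

The cloud also loses its Gaussian shape. Let $\mathcal E$ be the ellipsoid $\sum_ix_i^2/\sigma_i^2\le s$, with volume $|\mathcal E|$, and define $T$ by the mean kinetic energy. Then

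$$\frac1{|\mathcal E|}\int\big(kt\,n-\mathbf 1_{\mathcal E}\big)^2d^3x\to0,\qquad \frac{T}{T_0}=\frac s5\,[1+o(1)].\tag{4}$$

The density forms a plateau of height $1/(kt)$, independent of $N_0$, $T_0$ and the trap frequencies. Heating is only logarithmic.

Immobile particles would also form a plateau, through the elementary solution $n=n_0/(1+kn_0t)$, but its volume would be $2^{3/2}$ times larger. For moving particles the plateau must be assembled from whole orbits, and this depends on the trap symmetry. In every harmonic trap, the ratio of $N/N_0$ to $s^{3/2}/(6\sqrt\pi\tau)$ eventually lies between 0.64 and 1.45. For three rationally independent frequencies, this ratio does not converge to one. A distribution depending only on energy cannot capture this distinction.

We also obtain bounds at all times, for $C=0$ and any trap frequencies. Put $\ell=\ln(N_0/N)$ and $d(x)=3(x-1-\ln x)$, and let $X\ge1$ solve $d(X)=\ell$. For every $1\le x\le X$,

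$$x^{3/2}\left[1-\frac{d(x)}{\ell}\right]^2\le\frac{\tau}{e^\ell-1}\le1.22\,X^{3/2}.\tag{5}$$

Next, we include elastic collisions. For any elastic cross section, and also in contact with an atomic bath at temperature $T_0$,

$$\frac{N}{N_0}\le\frac{4+\tau}{4+5\tau}.\tag{6}$$

For a pure molecular gas with a constant *s*-wave elastic cross section and $\varepsilon\le3$, the half-life satisfies

$$2\left(\ln2-\frac\varepsilon5\right)^2\le\tau_{1/2}\le\frac43.\tag{7}$$

At $\varepsilon=0$, Eq. (5) with $x=7/6$ raises the lower bound to 1.127. Equation (1) predicts $\tau_{1/2}=1.159$.

Let $k_{\rm th}$ be the coefficient inferred from a measured half-life using Eq. (1). The true coefficient then obeys

$$0.75\le\frac{k}{k_{\rm th}}\le1.16\quad(\varepsilon\le0.15),\qquad 0.97\le\frac{k}{k_{\rm th}}\le1.16\quad(\varepsilon=0).\tag{8}$$

The first range covers the above estimate for ²³Na³⁹K and lies within the 26% uncertainty quoted in Ref. [2]. A coefficient taken from the half-life is thus reliable to this accuracy even though the gas does not stay thermal.

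Finally, we add atoms of uniform density $n_a$, which remove molecules at the rate $k_1=k_an_a$, and we neglect elastic scattering. Let $\Lambda=\ln[N_{\rm pure}(t)/N_{\rm mix}(t)]$ compare identically prepared samples without and with atoms. Then

$$\frac{\Lambda}{n_at}\le k_a\le\frac{2\Lambda}{n_at}.\tag{9}$$

Neither $k$ nor the molecular density or temperature enters. The factor 2 is optimal: it is approached for $k_1t\ll1$ at late times in an axially symmetric trap. The thermal model gives $11/7$ in this limit, so an upper limit on $k_a$ derived from it would have to be multiplied by $14/11$.

In conclusion, we have determined the late-time number, profile and temperature of a trapped collisionless gas with *s*-wave two-body loss, and we have bounded loss coefficients without assuming thermalization. The results concern Eq. (2). We have not refitted the data of Ref. [2], and we do not treat finite trap depth or quantum degeneracy. Equations (3) and (4) take $\varepsilon\to0$ before $t\to\infty$, and the proved convergence is slow. The late-time behavior at fixed $\varepsilon>0$ and the exact prefactor for triaxial traps remain open. Cold, dilute samples in deep traps are the natural setting in which to look for the plateau.

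---

# Supplemental Material: Two-Body Decay of Trapped Bosonic Molecules without Thermal Equilibrium

This supplement sets up the kinetic model and derives the late-time law, the density profile, the finite-time bounds and the bound for mixtures.

### Kinetic model

We use $q_i=x_i/\sigma_i$, velocities $p$ in units of $\sqrt{k_BT_0/m}$, and $N$ in units of $N_0$. The trap motion rotates each $(q_i,p_i)$ plane at frequency $\omega_i$. With $H=(q^2+p^2)/2$ and $\kappa=(4\pi)^{3/2}$, Eq. (2) becomes

$$\partial_\tau f=-\Gamma f+C[f],\qquad\Gamma=\kappa P[n],\qquad f(0)=f_0=(2\pi)^{-3}e^{-H}.$$

We write $n_g=\int g\,d^3p$ and use $\|\cdot\|$ for the $L^2$ norm in $q$. A distribution is called stationary if the trap motion leaves it invariant. This holds for $f$ at each $\tau$. For stationary $g$ and a function $\chi(q)$,

$$\int g\,P[\chi]=\int n_g\chi,\qquad \int gH=\int n_g\,q^2,\tag{S1}$$

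where the second identity follows from $P[q^2]=H$.

We define $w>0$ by
$$w^2=-\frac{dN}{d\tau}=\int f\Gamma=\kappa\|n\|^2,$$
and write $D(g\|g')=\int g\ln(g/g')$. For any probability density $g$, Jensen's inequality gives

$$\ell\le D(g\|f_0)+\int g\ln(f_0/f).\tag{S2}$$

For $C=0$ we have $f=f_0e^{-\Psi}$ with $\partial_\tau\Psi=\kappa P[\int f_0e^{-\Psi}d^3p]$. The right side is bounded and Lipschitz in the supremum norm for $\Psi\ge0$. There is thus a unique global solution, smooth in time, with $0<f\le f_0$. By Eq. (S1) and the Cauchy–Schwarz inequality,

$$\frac{d^2N}{d\tau^2}=2\int f\Gamma^2\ge\frac{2w^4}{N}.$$

Hence $1/N$ is concave, with initial value and slope equal to one. It follows that

$$N/w,\quad \tau N,\quad(1+\kappa\tau)N\quad\text{are nondecreasing, and}\quad \ell\le s.\tag{S3}$$

We set $C=0$ except in the section on elastic collisions.

### Late-time decay law

We use $s=\ln(1+\kappa\tau)$ as the time and rescale $u=e^sf$, $\rho=e^sn$ and $U=e^sN$. Then $\partial_su=u(1-P[\rho])$, and $U'=U-\|\rho\|^2\ge0$. Define

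$$\nu=\int_0^s\rho\,ds',\qquad Q=\int_0^sU\,ds'=\int\nu\,d^3q,\qquad I=\int_0^sQ\,ds',\qquad V=\frac{4\pi}3s^{3/2}.$$

In these variables $f=f_0e^{-P[\nu]}$, and Eq. (3) states that $U\simeq V$. We bound $I$ from both sides and then recover $U=I''$.

*Lower bound.* Let $\mu$ be a stationary probability measure with mean energy $E_\mu$ and spatial density at most $1/M$. Its phase-space convolution $g=\mu*f_0$ is stationary, because the motion is linear, and $n_g\le1/M$.

A copy of $f_0$ displaced to the phase-space point $\zeta$ has relative entropy $H(\zeta)$. Convexity therefore gives $D(g\|f_0)\le E_\mu$, and Eq. (S2) yields $N\ge e^{-E_\mu-Q/M}$. Since $N=dQ/d(\kappa\tau)$, integration at fixed $\mu$ gives

$$Q\ge M\ln\left(1+\frac{\kappa\tau\,e^{-E_\mu}}{M}\right).\tag{S4}$$

We now choose $\mu$ according to the final time $s$. Uniform-density distributions of the following kinds are known from stellar dynamics and beam physics [14].

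For $\omega_x=\omega_y$, take $q$ uniform in the ball $q^2\le s$ and set $(p_x,p_y)=(-q_y,q_x)$. Give $p_z$ the density $\pi^{-1}(s-q^2-p_z^2)^{-1/2}$ on the interval where this is real. The transverse motion is circular, and the joint density depends only on $q_x^2+q_y^2$ and $q_z^2+p_z^2$. This measure is therefore stationary, with $M=V$ and $E_\mu=\langle q^2\rangle=3s/5$.

For arbitrary frequencies, take $(q_x,p_x,q_y,p_y)$ uniform on the sphere of squared radius $4s/5$. Independently, give $(q_z,p_z)$ a density proportional to $(3s/5-q_z^2-p_z^2)^{-1/2}$. This stationary measure fills a cylinder uniformly. It has $E_\mu=3s/5$ and $M=c_0V$, with
$$c_0=\tfrac65\sqrt{3/5}=0.9295\ldots$$

Inserting these measures into Eq. (S4) and integrating once more gives

$$Q\ge\tfrac25c\,sV-O(V\ln s),\qquad I\ge\tfrac4{35}c\,s^2V-O(sV\ln s),\tag{S5}$$

with $c=1$ for axial symmetry and $c=c_0$ in general.

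*Upper bound.* By Eq. (S1),
$$\frac12\frac{d}{ds}\|\nu\|^2=\int uP[\nu]=\int u\ln(f_0/f).$$
The relative entropy of $f/N$ with respect to the Gaussian $(a/2\pi)^3e^{-aH}$ is nonnegative. For $0<a<1$ this gives

$$\frac12\frac{d}{ds}\|\nu\|^2\le U\,[\ell+3\ln(1/a)]-(1-a)\int q^2\rho.$$

Fix the final time $s>1$, and set $a=1/s$ and $L=s+3\ln s$. We integrate using $\ell(s')\le s'$ and $\int_0^ss'U\,ds'=sQ-I$. The result is
$$I\le\int\phi\,\nu-\tfrac12\|\nu\|^2,\qquad \phi=L-(1-a)q^2.$$

Split $\phi=\phi_+-\phi_-$ into its positive and negative parts and complete the square:

$$I+\tfrac12\|\nu-\phi_+\|^2+\int\phi_-\nu\le\tfrac12\|\phi_+\|^2=\tfrac4{35}s^2V+O(sV\ln s).\tag{S6}$$

The last step uses that $(1-q^2)^2$ has mean $8/35$ on the unit ball. Equation (S6) holds for all trap frequencies.

*Recovering the number.* For axial symmetry, Eqs. (S5) and (S6) match:

$$I=\tfrac4{35}s^2V+O(sV\ln s).\tag{S7}$$

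Since $I''=U$ is nondecreasing, for $0<j<s/2$ we have

$$\frac{I(s)-2I(s-j)+I(s-2j)}{j^2}\le U(s)\le\frac{I(s+2j)-2I(s+j)+I(s)}{j^2}.$$

Both sides equal $V[1+O(j/s)+O(s\ln s/j^2)]$. Choosing $j=\eta s$ with $\eta=(\ln s/s)^{1/3}$ gives $U=V[1+O(\eta)]$. Because $V/\kappa=s^{3/2}/(6\sqrt\pi)$, this proves Eq. (3).

### Density profile and temperature

We keep $\omega_x=\omega_y$ and use the Lyapunov functional known from competition models [15]:

$$F=U-\tfrac12\|\rho\|^2=\tfrac12(U+U'),\qquad F'=\int u\,(1-P[\rho])^2\ge0.$$

The nondecreasing function $2F$ is the second derivative of $I+Q$. Since $Q=O(sV)$, the sum $I+Q$ also satisfies Eq. (S7). The same second-difference argument therefore gives

$$2F=V[1+O(\eta)],\qquad\|\rho\|^2=V[1+O(\eta)].\tag{S8}$$

Fix $\delta>0$ and a large final time $s$. Let $B$ be the ball $q^2\le(1+\delta)s$, and let $Y(s')$ be the integral of $\rho(s')$ outside $B$.

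Equations (S6) and (S7) give $\int\phi_-\nu=O(sV\ln s)$. Outside $B$ we have $\phi_-\ge\delta s/2$, so
$$\int_0^sY\,ds'=O(V\ln s/\delta).$$
There is hence a time $s_1\in[s-s^{1/4},s]$ with $Y(s_1)=o(V)$. By the Cauchy–Schwarz inequality and Eq. (S8),

$$|Y(s)-Y(s_1)|\le\int_{s_1}^s\!ds'\!\int u\,|1-P[\rho]|\le\Big\{s^{1/4}\,U(s)\,[F(s)-F(s_1)]\Big\}^{1/2}=O\big(V\sqrt{s^{1/4}\eta}\big).$$

Since $s^{1/4}\eta\to0$, we obtain $Y(s)=o(V)$. Consequently,

$$\|\rho-\mathbf 1_B\|^2=\|\rho\|^2-2(U-Y)+|B|=\big[(1+\delta)^{3/2}-1+o(1)\big]V.$$

Letting $\delta\to0$ proves the first part of Eq. (4). Together with $U\simeq V$, it shows that the $L^1$ distance between $n/N$ and the uniform distribution on $q^2\le s$ tends to zero.

Because $f\le f_0$, the region $H>2s$ contributes only $O(s^3e^{-s})$ to $\int uq^2$. Elsewhere $q^2\le4s$. It follows that $\langle q^2\rangle/s\to3/5$. Finally, $T/T_0=\langle p^2\rangle/3=\langle q^2\rangle/3$, which proves the second part of Eq. (4).

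### Traps without axial symmetry

Taylor's formula and the monotonicity of $U$ give

$$I(s/2)-I(s)+\tfrac s2Q(s)\le\tfrac18s^2U(s)\le I(3s/2)-I(s)-\tfrac s2Q(s).$$

Inserting Eqs. (S5) and (S6), we find

$$\liminf\frac UV\ge8\left[\tfrac4{35}\big(2^{-7/2}c_0-1\big)+\tfrac{c_0}5\right]>0.64,$$

$$\limsup\frac UV\le8\left[\tfrac4{35}\big((3/2)^{7/2}-c_0\big)-\tfrac{c_0}5\right]<1.45.$$

Now let the frequencies be rationally independent, and suppose that $U/V\to1$. Then $Q\simeq\frac25sV$ and $I\simeq\frac4{35}s^2V$. The other two terms on the left of Eq. (S6) are thus $o(s^2V)$. Hence $\int\phi\nu\simeq\frac8{35}s^2V$, and

$$\int q^2\nu=\frac{LQ-\int\phi\nu}{1-a}\simeq\tfrac6{35}s^2V.$$

The stationary distribution $G=\int_{0.9s}^su\,ds'$ then has a mass of order $sV$. By Eq. (S1), its mean energy $\bar H$ obeys

$$\frac{\bar H}{s}\to\frac37\,\frac{1-0.9^{7/2}}{1-0.9^{5/2}}>0.57.$$

The three oscillator phases are equidistributed along every orbit. During a fixed fraction $\theta>0$ of the time, all three squared cosines exceed 0.95, so that $q^2\ge1.9H$. Therefore

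$$\int\phi_-\nu\ge\int G\,P[\phi_-]\ge\theta\,\big[1.9(1-a)\bar H-L\big]\int G.$$

Since $1.9\times0.57>1$, the right side is at least a positive multiple of $s^2V$. This contradicts $\int\phi_-\nu=o(s^2V)$, so $U/V$ cannot converge to one. The obstruction is related to the absence of a three-dimensional Kapchinskij–Vladimirskij distribution [14].

### Collisionless decay at finite times

Let $g$ be the thermal distribution at temperature $xT_0$. It has $D(g\|f_0)=d(x)$ and $\kappa\|n_g\|^2=x^{-3/2}$. Thus $\int g\Gamma\le x^{-3/4}w$, and Eq. (S2) gives

$$y:=\int_0^\tau w\,d\tau'\ge x^{3/4}[\ell-d(x)].$$

With $W=N/w$, a change of variables gives $y=\int_0^\ell W\,d\ell'$ and $\tau=\int_0^\ell W^2e^{\ell'}d\ell'$. Both $W^2$ and $e^{\ell'}$ are nondecreasing. Chebyshev's integral inequality, followed by the Cauchy–Schwarz inequality, yields $\tau\ge(y/\ell)^2(e^\ell-1)$. This is the lower bound in Eq. (5).

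For the upper bound, write $\langle H\rangle=\langle q^2\rangle=3x'$. A thermal distribution minimizes the relative entropy at fixed energy, and $f\le f_0$. Thus $d(x')\le D(f/N\|f_0)\le\ell$, which means $x'\le X$.

The normalized parabola $n_*=A(7x'-q^2)_+$ has the same second moment as $n/N$. Hence $\int n_*n/N\ge A(7x'-3x')=\|n_*\|^2$, and so $\|n/N\|\ge\|n_*\|$. It follows that

$$\frac{d}{d\tau}\frac1N=\kappa\|n/N\|^2\ge\frac{15\kappa}{14\pi}(7X)^{-3/2}>\frac{X^{-3/2}}{1.22}.$$

Since $X$ increases with time, integration completes the proof of Eq. (5).

### Bounds with elastic collisions

We consider positive solutions that are regular enough for the usual entropy balances. For Eq. (6) we need only

$$\int C[f]=0,\qquad C[f_0]=0,\qquad\int C[f]\ln(f/f_0)\le0.$$

These hold for elastic Boltzmann collisions among the molecules and for collisions with a bath at $T_0$.

*Initial loss rates.* The initial rate $\Gamma_0=2^{3/2}P[e^{-q^2/2}]$ has mean one under $f_0$. Along an orbit, $q_i(0)$ and $q_i(t)$ are Gaussian with correlation $\cos\omega_it$. Denoting the time average by a bar, Gaussian integration gives

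$$b:=\int f_0\Gamma_0^2=\overline{\prod_i\left(1-\tfrac14\cos^2\omega_it\right)^{-1/2}}\le\overline{\left(1-\tfrac14\cos^2t\right)^{-3/2}},$$

where the last step is Hölder's inequality. The binomial series of the right side starts with $1+\frac3{16}+\frac{45}{1024}$, and successive terms have a ratio below $1/4$. Hence $b<1.247<\beta:=5/4$.

Next we use Bennett's argument [16]. For $\lambda\ge0$, take the quadratic in $\Gamma_0$ that equals $e^{-\lambda\Gamma_0}$ at zero and is tangent to it at $\beta$. It lies above the exponential for $\Gamma_0\ge0$, and its leading coefficient is nonnegative. Averaging it gives

$$\int f_0e^{-\lambda\Gamma_0}\le1-\frac1\beta+\frac{e^{-\lambda\beta}}\beta.\tag{S9}$$

*Upper bound on the number.* Set $r=1-N$, $S=\int f\ln(f/f_0)$ and $z=\int f_0\Gamma=\int f\Gamma_0$. The Cauchy–Schwarz inequality gives $z\le w$. The log-sum inequality then gives
$$\int f\Gamma\ln(f/f_0)\ge w^2\ln(w^2/z)\ge w^2\ln w.$$
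Elastic collisions cannot increase $S$, and $dr=w^2d\tau$. Therefore

$$S\le-\int_0^r(1+\ln w)\,dr'.\tag{S10}$$

For $r<1/\beta$, put $v=1-\beta r$ and choose $e^{-\lambda\beta}=v$. The right side of Eq. (S9) then equals $N$. Integrating $f\ln(f/g)\ge f-g$ with $g=f_0e^{-\lambda\Gamma_0}$ gives

$$S\ge-\lambda z\ge\frac w\beta\ln v.\tag{S11}$$

Initially $w=v=1$ and $dw/dr=-b>-\beta$, so $w>v$ for small $r>0$. Suppose that $w=v$ at a first later point $r<1/\beta$. There, Eq. (S11) would give

$$S\ge\frac v\beta\ln v=-\int_0^r(1+\ln v)\,dr'>-\int_0^r(1+\ln w)\,dr',$$

contradicting Eq. (S10). Thus $dr/d\tau\ge(1-\beta r)^2$ while $r<1/\beta$. Integration gives $r\ge\tau/(1+\beta\tau)$, which is Eq. (6) and implies $\tau_{1/2}\le4/3$.

Using $w\ge v$ in Eq. (S10) also bounds the distance from the initial shape:

$$N\,D(f/N\|f_0)=S+N\ell\le\Delta(r):=\frac v\beta\ln v-(1-r)\ln(1-r).\tag{S12}$$

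*Lower bound on the half-life.* Now let $C$ describe isotropic molecule-molecule scattering with a constant cross section, and set $h=f/f_0$. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote integration over collisions, weighted by their rate in the gas $f_0$. A star marks the collision partner and a prime marks outgoing values. Symmetrizing between incoming and outgoing states gives

$$\int\frac{C[f]}h=\frac12\Big\langle\!\!\Big\langle h_*'\frac{h'}h+h_*\frac h{h'}-h_*-h_*'\Big\rangle\!\!\Big\rangle\ge-\frac12\big\langle\!\big\langle(\psi_*-\psi_*')^2\big\rangle\!\big\rangle,$$

where $\psi=\sqrt h-\int f_0\sqrt h$, and we used the inequality of arithmetic and geometric means.

At fixed position, total momentum and relative speed, the incoming and outgoing directions are independent and uniform. Thus $\langle\!\langle\psi_*\psi_*'\rangle\!\rangle\ge0$. The right side is therefore at least $-\int f_0\psi^2P[\gamma]$, where $\gamma$ is the local elastic collision rate in the gas $f_0$.

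In our units the mean speed is $\sqrt{8/\pi}$ and the mean relative speed is $4/\sqrt\pi$. Since $\gamma$ has mean $\varepsilon$,

$$\gamma\le\varepsilon\sqrt{\pi/2}\;e^{-q^2/2}\left(|p|+\sqrt{8/\pi}\right).$$

For each axis, $P[|p_i|e^{-q_i^2/2}]\le\pi^{-1}\int e^{-q_i^2/2}dq_i=\sqrt{2/\pi}$. It follows that $P[\gamma]\le5\varepsilon$. Moreover, Jensen's inequality gives

$$\int f_0\psi^2=N-\Big(\int\sqrt{ff_0}\Big)^2\le N\big[1-e^{-D(f/N\|f_0)}\big]\le\Delta(r).$$

Together these estimates give $\frac{d}{d\tau}\int f_0\ln(f_0/f)\le w+5\varepsilon\Delta$. We insert this into Eq. (S2) with $g=f_0$. Using $\int w\,d\tau\le\sqrt{r\tau}$ and $d\tau\le dr/v^2$, we obtain

$$\ln2\le\sqrt{\tau_{1/2}/2}+5\varepsilon\int_0^{1/2}\frac{\Delta}{v^2}\,dr.$$

The integrand is a product of nonnegative, increasing, convex functions, so the trapezoidal rule overestimates the integral. Its values at $r=0,\frac18,\frac14,\frac38,\frac12$ are at most $0$, $0.004$, $0.021$, $0.089$ and $0.373$. The integral is therefore below $0.04$, which proves Eq. (7).

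Equation (8) follows from $k/k_{\rm th}=\tau_{1/2}\big/\big[\tfrac8{11}(2^{11/8}-1)\big]$.

### Molecule-atom mixtures

Add the term $-k_1f$ to Eq. (2). The substitution used for the thermal model in Ref. [5] also removes this term from the kinetic equation:

$$f_{\rm mix}(t)=e^{-k_1t}f_{\rm pure}(\tilde t),\qquad\tilde t=\frac{1-e^{-k_1t}}{k_1}\le t.$$

Since $N_{\rm pure}$ decreases and $tN_{\rm pure}$ is nondecreasing by Eq. (S3),

$$e^{-k_1t}\le\frac{N_{\rm mix}(t)}{N_{\rm pure}(t)}\le\frac{k_1t}{e^{k_1t}-1}\le e^{-k_1t/2}.$$

This is Eq. (9).

To first order in $k_1t$, we have $\Lambda=k_1t(1-\alpha/2)$ with $\alpha=-d\ln N_{\rm pure}/d\ln t$. For axial symmetry, Eq. (S8) gives $\alpha=(1-e^{-s})\|\rho\|^2/U\to1$, so the factor 2 cannot be reduced. Equation (1) instead gives $\alpha\to8/11$ and hence the factor $11/7$.
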